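# The range of validity of the simultaneous contact formula for plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the members of a generic $s$-parameter family of plane curves of degree $d$ that have contacts of prescribed orders with several fixed curves, whose singularities are arbitrary. The count is an explicit product when $d\ge s$, and this bound is sharp. In this range we give necessary and sufficient conditions for the contact formula of Colley and Kennedy to be correct. For fixed curves in general position we obtain much lower bounds on $d$, and the exact bound when the orders are equal and $d$ is large.

## Introduction

Two plane curves have a *contact of order $o$* at a point if both are nonsingular there and their intersection number is at least $o$. Fix reduced curves $C_1,\dots,C_p$ and integers $o_i=n_i+1\ge2$, and put $s=\sum n_i$. We ask how many members of an $s$-parameter family of curves of degree $d$ have, for every $i$, a contact of order $o_i$ with $C_i$.

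Fulton, Kleiman and MacPherson [10] answered this question for ordinary tangency. For arbitrary orders, Colley and Kennedy [5] defined an intersection number on a product of Semple bundles, the *proto-contact number*. Their main result [5, Theorem 3] says that it gives the answer for a generic family under three hypotheses:

- $d\ge s+p-1$;
- no $C_i$ has a profound or flat cusp, which amounts to saying that all branches have multiplicity at most 2;
- the $C_i$ have only pairwise transverse intersections.

Later work treats triple contacts of rational curves [4], [14], or several contacts with a single line or smooth divisor [2], [3], [18]. We know of no earlier weakening of the three hypotheses.

We replace each hypothesis by the best possible one. Theorem 1 counts the contacts for $d\ge s$, with no restriction on singularities, and identifies exactly the transversality that is needed. For every choice of orders the result fails when $d<s$. Theorem 2 computes the error in the proto-contact number and lists the branches that cause no error. One consequence is that a characteristic number of [5] is negative, which confirms a suspicion expressed there.

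Theorem 3 concerns curves in general position. With $n=\max n_i$, the count is then valid for $d\ge 2p+3n$, and for $d\ge p+n$ if all branches are nonsingular. Thus $s$ may be quadratic in $d$. When all orders equal $o$ and $d$ is large in terms of $o$, the count is valid if and only if no member of the family contains an $o$-fold line. This extends to all orders the classical fact that $(2d-2)^p$ is the characteristic number for tangency to $p<2d-1$ lines (see [1]).

The number attached to a single curve comes from the classical Wronskian calculation; see [7], and [11] for the role of semigroups. In §4 we borrow Reider's method [17], a deformation argument of Xu [20] and Ein and Lazarsfeld [8], and Hirschowitz's residuation method [12].

In §1 we set up the count. Sections 2, 3 and 4 prove the three theorems, and §5 discusses sharpness, examples, and what remains open. The ground field is algebraically closed of characteristic zero.

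## 1. Branches and contact bundles

Let $V$ be the space of forms of degree $d$, and let $\mathbf P^N$ be the space of curves of degree $d$. We write $\ell(Z)$ for the length of a finite scheme $Z\subset\mathbf P^2$. Recall that $Z$ imposes independent conditions on $V$ whenever $\ell(Z)\le d+1$.

A *branch* of a reduced curve $C$ is a point $b$ of its normalization $\tilde C$, and its *center* is its image in the plane. The order of vanishing $v_b$ of functions regular at the center has finite values
$$0=a_0<a_1<a_2<\cdots,$$
which form the semigroup of $b$. The multiplicity of $b$ is $a_1$. The ideal $\{v_b\ge a_r\}$ defines a scheme $Z_r(b)$ of length $r$. For a nonsingular branch this is the divisor $rb$.

If $C$ has degree $e$ and class $\check e$, put
$$T_n(C)=(n+1)(d-n)e+\binom{n+1}{2}\check e+\sum_b\sum_{r=1}^n\bigl(r\,a_1(b)-a_r(b)\bigr).\tag{1}$$
Only singular branches contribute to the sum, and its terms are nonnegative. Hence $T_n(C)>0$ if $d>n$, or if $d=n$ and $C$ is not a union of lines.

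**Lemma A.** *Suppose that $d\ge n$. Then $V\otimes\mathcal O_{\tilde C}$ has a quotient bundle $E_n(C)$, of rank $n+1$ and degree $T_n(C)$, whose kernel at each $b$ consists of the forms vanishing on $Z_{n+1}(b)$.*

*Proof.* Let $E_n(C)$ be the image of $V\otimes\mathcal O_{\tilde C}$ in the bundle $\mathcal P^n$ of $n$-jets of $\mathcal O(d)$ on $\tilde C$. Since $d\ge n$, we can choose $f_0,\dots,f_n\in V$ with $v_b(f_r)=a_r$. Their Wronskian vanishes at $b$ to order exactly $\sum(a_r-r)$.

Suppose that $v_b(f)>a_n$. By Cramer's rule, the jet of $f$ is a combination of the jets of the $f_r$ whose $r$th coefficient has order at least $v_b(f)-a_r>0$. Hence the jets of the $f_r$ form a local basis of $E_n(C)$, and the kernel is as stated. Moreover
$$\deg E_n(C)=(n+1)de+\binom{n+1}2\deg K_{\tilde C}-\sum_b\sum_{r=0}^n(a_r-r).$$
Substituting Plücker's relation $\deg K_{\tilde C}=\check e-2e+\sum_b(a_1-1)$ gives (1). ∎

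A *family* $\mathcal X$ is given by a morphism $\tau:S\to\mathbf P^N$ from a complete irreducible variety of dimension $s$. Its degree is $\delta=\int_S\tau^*H^s$, where $H$ is the hyperplane class, and we assume that $\delta>0$. As in [5], the family is *generic* if $\tau$ has been composed with a general element of $PGL(V)$.

A *simultaneous contact* is a tuple $(P_1,\dots,P_p,t)$ such that the member $X_t$ is reduced and has a contact of order $o_i$ with $C_i$ at $P_i$ for each $i$. The formula we study is
$$\#\{\text{simultaneous contacts}\}=\delta\prod_{i=1}^pT_{n_i}(C_i).\tag{2}$$

Assume that $d\ge n_i$ for all $i$. Put $B=\prod\tilde C_i$ and $E=\bigoplus E_{n_i}(C_i)$. For $b=(b_1,\dots,b_p)\in B$, write $P_i$ for the center of $b_i$. The tautological section of $E\boxtimes\mathcal O(1)$ has zero scheme
$$W=\{(b,X):X\supset Z_{o_i}(b_i)\text{ for all }i\}\subset B\times\mathbf P^N .$$
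Since $E$ has rank $s+p$, every component of $W$ has dimension at least $N-s$.

Let $\phi:W\to\mathbf P^N$ be the projection, and put $W_S=W\times_{\mathbf P^N}S$. The simultaneous contacts form an open subset of $W_S$, and we use the same name for the corresponding points of $W$. Call $W_S$ *honest* if it is finite and reduced and all its points are simultaneous contacts.

**Lemma B.**

(a) *If $W_S$ is honest, then (2) holds.*

(b) *Suppose that $T_{n_i}$ is positive on every component of $C_i$, for each $i$. If $W_S$ is not honest, then the left side of (2) is infinite or is less than the right side.*

(c) *Suppose that for each component $Y$ of $W$ with $\dim\phi(Y)\ge N-s$, a general point of $Y$ is a simultaneous contact at which $W$ is smooth of dimension $N-s$. Then $W_S$ is honest for a generic family.*

*Proof.* (a) The scheme $W_S$ is the zero scheme on $B\times S$ of a section of a bundle whose top Chern class is
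$$\prod_i\bigl(H^{n_i+1}+c_1(E_{n_i}(C_i))H^{n_i}\bigr).$$
This class has degree $\delta\prod T_{n_i}(C_i)$.

(b) Fix a component $B_\alpha$ of $B$. Let $\Omega$ be the scheme of tuples
$$(b,t,\gamma_1,\dots,\gamma_p)\in B_\alpha\times S\times GL(V)^p$$
with $\gamma_iX_t\supset Z_{o_i}(b_i)$ for all $i$. It is smooth over $B_\alpha\times S$ with irreducible fibers, so it is integral. It is proper and generically finite over $GL(V)^p$. Its degree $\delta_\alpha$ is the Chern number of (a) computed on $B_\alpha\times S$, which is positive.

Apply Stein factorization over the smooth base $GL(V)^p$. It shows that the fiber over the identity has at most $\delta_\alpha$ connected components. If that fiber has $\delta_\alpha$ isolated points, it consists of these points and is reduced. When the simultaneous contacts are finite in number, they are isolated points of $W_S$. Summing over $\alpha$ proves (b).

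(c) There is a closed set $W'\subset W$, with $\dim\phi(W')<N-s$, whose complement is smooth of dimension $N-s$ and consists of simultaneous contacts. By Kleiman's transversality theorem [13], a generic family misses $\phi(W')$ and is transverse to $W\setminus W'$. ∎

## 2. The simultaneous contact formula

Call $C_1,\dots,C_p$ *transverse for the orders $o_i$* if the following holds. Whenever branches $b_i$ of distinct curves $C_i$ have a common center, the Zariski tangent spaces of the schemes $Z_{o_i}(b_i)$ are linearly independent.

Equivalently, no point lies on three of the curves, and any two such schemes with the same center are curvilinear with different tangents. This holds under the transversality hypothesis of [5], but it also allows the curves to meet at certain singular points.

**Theorem 1.** *Let $C_1,\dots,C_p$ be reduced curves with arbitrary singularities, and let $\mathcal X$ be a generic family of curves of degree $d\ge s$. If the curves are transverse for the orders $o_i$, then $W_S$ is honest and (2) holds. If they are not, then the number of simultaneous contacts is infinite or is less than $\delta\prod T_{n_i}(C_i)$.*

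The schemes $Z_{o_i}(b_i)$ have total length $s+p$, and they may fail to impose independent conditions. We avoid this difficulty by working with tangent vectors to $W$, which involve schemes of length only $s$ or $s+1$.

*Proof.* Assume transversality. In particular, no two of the curves share a component. Let $Y$ be a component of $W$ with $\dim\phi(Y)\ge N-s$. Let $\hat Y\subset B\times V$ be the cone over $Y$, and let $(b,f)$ be a general point of $\hat Y$. The $V$-components $\dot f$ of the tangent vectors to $\hat Y$ at $(b,f)$ form a subspace $\Lambda\subset V$. By generic smoothness, $\Lambda$ has codimension at most $s$.

Call the index $i$ *fixed* if $b_i$ is constant on $Y$, and *moving* otherwise. If $i$ is fixed, then every $\dot f\in\Lambda$ vanishes on $Z_{o_i}(b_i)$, which has length $n_i+1$. If two fixed indices $i,j$ have the same center, then by transversality the union of their schemes has length $n_i+n_j+1$.

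If $i$ is moving, then $P_i$ is a nonsingular point of $C_i$ and lies on no other $C_j$. Choose local coordinates at $P_i$ with $C_i=\{y=0\}$, and let $u$ be the $x$-coordinate of the moving point. On $\hat Y$ we have $\partial_x^jf(u,0)=0$ for $0\le j\le n_i$. Differentiating these equations gives
$$\dot f+\dot u f_x\in J,\qquad\text{where }J=(y,x^{o_i}).\tag{3}$$
If $f$ is singular at $P_i$, then $f_y(u,0)=0$ also holds on $\hat Y$. In that case (3) holds with the smaller ideal $J=(x^{o_i},xy,y^2)$, which has colength $o_i+1$.

In both cases $(x,y)f_x\subset J$, so adjoining $f_x$ to $J$ lowers the colength by at most one. Thus $\dot f$ lies in the ideal $J+(f_x)$. This ideal has colength $n_i$ if $f$ is nonsingular at $P_i$ and $v_{b_i}(f)=o_i$. Otherwise its colength is at least $n_i+1$.

Altogether, $\Lambda$ vanishes on a scheme of length at least $s$. If the length exceeded $s$, a subscheme of length $s+1\le d+1$ would impose $s+1$ independent conditions on $\Lambda$, which is impossible. Hence every index is moving, $f$ is nonsingular at every $P_i$, and $v_{b_i}(f)=o_i$.

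The differential of the equations of $W$ at this point is the map
$$(\dot f,\dot u_1,\dots,\dot u_p)\longmapsto(\dot f+\dot u_if_x)_i\in\bigoplus_i\mathcal O_{Z_{o_i}(b_i)}.$$
The variable $\dot u_i$ supplies the coefficient of $x^{n_i}$ in the $i$th summand. Also $V$ surjects onto $\bigoplus\mathcal O_{Z_{n_i}(b_i)}$, which has length $s$. So the differential is surjective, and $W$ is smooth of dimension $N-s$ at this point.

Finally $f$ is reduced, because for $d\ge2$ the nonreduced curves have codimension $2d-1>s$. Lemma B(a) and (c) now give the first assertion.

Suppose next that transversality fails. Then $p\ge2$, so $d>n_i$ for all $i$, and Lemma B(b) applies. There is a set $A$ of two or three indices, with branches $b_i$ at a common center $P$, such that
$$\ell\Bigl(\bigcup_{i\in A}Z_{o_i}(b_i)\Bigr)\le\sum_{i\in A}n_i .$$
Indeed, two schemes with a common tangent vector meet in length at least 2. If three schemes have pairwise independent tangents, the third meets the union of the first two in length at least 2.

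The curves containing this union form a linear space of codimension at most $\sum_{i\in A}n_i$. For $j\notin A$, the curves containing some $Z_{o_j}(b_j)$ form a closed set of codimension $n_j$, since $T_{n_j}(C_j)>0$. All these sets have a common point on $\tau(S)$. So $W_S$ has a point at which $P_i=P_j=P$ for two distinct indices $i,j$.

If this point is a simultaneous contact, then the equations $f(P_i)=0$ and $f(P_j)=0$ both have differential $\dot f(P)$, because $o_i,o_j\ge2$. The tangent space to $W_S$ is then nonzero. Whether or not the point is a contact, $W_S$ is not honest. ∎

## 3. The proto-contact number

We recall what we need from [5]. The Semple bundle $F(n)$ has dimension $n+2$, and it carries divisor classes $h$, $\check h$ and divisors at infinity $I_2,\dots,I_n$, with classes $i_2,\dots,i_n$. A reduced curve $C$ has a lift $C(n)\subset F(n)$, on which these classes have degrees $e,\check e,\kappa_2,\dots,\kappa_n$. We use two published facts.

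- The class $[C(n)]$ is a linear function of $(e,\check e,\kappa_2,\dots,\kappa_n)$ [5, proof of Theorem 2].
- Let $d\ge n$, and let $\mathcal C(n)\subset F(n)\times\mathbf P^N$ be the lift of the universal curve. If a point of $F(n)$ lies neither on two divisors at infinity nor on a locus of tangency to one, then the fiber of $\mathcal C(n)$ over it is a linear space of codimension $n+1$ [5, Lemma A].

The proto-contact number $I$ is the intersection number of $\prod C_i(n_i)$ with the image in $\prod F(n_i)$ of the fiber product over $S$ of the lifts $\mathcal X(n_i)$. If this fiber product is reducible we use its main component, as in [4].

Let $m_0,m_1,\dots$ be the multiplicity sequence of a branch $b$ under successive blow-ups, and define
$$\epsilon_n(b)=\sum_{r=1}^n\bigl(a_r-(m_0+\dots+m_{r-1})\bigr).$$
Call $b$ *$n$-admissible* if $(m_0,\dots,m_{n-1})$ is constant or has one of the forms
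$$(m,\dots,m,r),\qquad(m,\dots,m,r,m-r),\qquad(2r,\dots,2r,r,\dots,r),\tag{4}$$
where $0<r<m$.

**Theorem 2.** *Let $C_1,\dots,C_p$ be any reduced curves, and let $\mathcal X$ be a generic family of curves of degree $d\ge s$. Then*
$$I=\delta\prod_{i=1}^p\Bigl(T_{n_i}(C_i)+\sum_{b\in\tilde C_i}\epsilon_{n_i}(b)\Bigr).\tag{5}$$
*The number $I$ equals the number of simultaneous contacts if and only if the curves are transverse for the orders $o_i$ and, for each $i$, every branch of $C_i$ is $n_i$-admissible.*

We first collect the local facts in Lemma C. We then deduce (5) from Theorem 1 by linearity.

**Lemma C.**

(a) *A branch $b$ contributes $m_{j-2}-m_{j-1}$ to $\kappa_j$.*

(b) *We have $\epsilon_n(b)\ge0$, with equality if and only if $b$ is $n$-admissible.*

*Proof.* (a) The $k$th lift of $b$ has multiplicity $m_k$. This is known [6], and the reason is as follows. At each level, the differentials of two functions $x,y$ are coordinates on the focal plane. If $\operatorname{ord}dx\le\operatorname{ord}dy$ along the branch, then the next pair is $x,\,dy/dx$. Subtract constants and write $x=t^m$. Then $dy/dx$ and $y/x$ involve the same powers of $t$, so the plane branches $(x,dy/dx)$ and $(x,y/x)$ have the same multiplicity sequence. The second of these is the blow-up, and the claim follows by induction.

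Now $I_j$ is the zero divisor of the natural map $\mathcal O_{F(j)}(-1)\to\mathcal O_{F(j-1)}(-1)$ [5, §2]. This map carries the derivative of the $(j-1)$st lift to that of the $(j-2)$nd. These derivatives vanish to orders $m_{j-1}-1$ and $m_{j-2}-1$, which proves (a).

(b) Let $x$ be a function of order $m_0$. If $g$ vanishes at the center, then $g/x$ is regular on the blow-up. By induction, $a_r\ge m_0+\dots+m_{r-1}$. Hence $\epsilon_n\ge0$, with equality exactly when $m_k=a_{k+1}-a_k$ for all $k<n$. Equality always holds for a nonsingular branch.

Let a singular branch have Puiseux characteristic $(m;\beta_1,\beta_2,\dots)$, with $\beta_1=qm+r$ and $0<r<m$. We use the standard descriptions of the multiplicity sequence and the semigroup [19]. The multiplicity sequence begins with $q$ terms equal to $m$, followed by $r$. The semigroup is generated by $m$, $\beta_1$ and elements larger than $2\beta_1$. So its successive differences begin with $q$ terms equal to $m$, followed by $r,\ m-r,\ r$.

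The multiplicity sequence is nonincreasing, so it can match all three of these terms only if $m=2r$. This settles the case $m\ne2r$.

If $m=2r$, the later differences all equal $r$ until the semigroup reaches its next generator $\beta_1+\beta_2$, and forever if $r=1$. When $r>1$, the first multiplicity $m_k<r$ occurs with $m_0+\dots+m_{k-1}<\beta_2+r$. Since $\beta_1>2r$, the corresponding difference is still $r$. So the two sequences agree exactly as long as the third form in (4) persists. ∎

By (a), a branch contributes $m_0-1$ to $\sum_j\kappa_j$. It therefore avoids both kinds of cusp excluded in [5] exactly when $m_0\le2$.

*Proof of Theorem 2.* Define the linear function
$$\bar T_n(C)=(n+1)(d-n)e+\binom{n+1}2\check e+\sum_{j=2}^n\binom{n-j+2}{2}\kappa_j .\tag{6}$$
By Lemma C(a), a branch contributes $rm_0-(m_0+\dots+m_{r-1})$ to $\sum_{j=2}^r(r-j+1)\kappa_j$. Summing over $r\le n$ and comparing with (1) gives
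$$\bar T_n(C)=T_n(C)+\sum_b\epsilon_n(b).$$
So we must prove that $I=\delta\prod\bar T_{n_i}(C_i)$.

Both sides are multilinear in the vectors $(e,\check e,\kappa_2,\dots)$ of the curves. These vectors are spanned over $\mathbf Q$ by those of a line, a conic, and, for each $j$, a curve whose only singularity is $y^2=x^{2j-1}$. We may therefore assume that each $C_i$ is one of these curves. After translating the $C_i$, we may also assume that they are transverse. All the $\epsilon_{n_i}$ now vanish, and $W_S$ is honest by Theorem 1.

Let $x\in C_i(n_i)$ be the lift of a branch $b_i$. The fiber of $\mathcal C(n_i)$ over $x$ contains all curves through $Z_{o_i}(b_i)$. This is clear at a nonsingular point of $C_i$, and it follows at the other points by taking limits, using Lemma A. By [5, Lemma A] the two linear spaces have the same codimension, so they are equal.

Thus every point of the fiber product of the $\mathcal X(n_i)$ that lies over $\prod C_i(n_i)$ comes from $W_S$, and is a simultaneous contact. Near such a point write $C_i$ and $X_t$ as graphs $y=g(x)$ and $y=g_t(x)$. Both the intersection in the Semple bundles and $W_S$ are cut out by the derivatives of $g-g_t$ of orders $0,\dots,n_i$, for $i=1,\dots,p$. So the intersection is reduced, and $I=\#W_S$. This proves (5).

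The last assertion follows from (5), Lemma C(b) and Theorem 1, since every $T_{n_i}(C_i)$ is positive when $p\ge2$. ∎

## 4. Curves in general position

In this section $n=\max n_i$, $o=n+1$, and
$$c=\sum_{m=0}^n(d+1-m)=(n+1)(d+1)-\binom{n+1}{2}.$$
For $d>n$, the curves containing an $o$-fold line have codimension $c-2$ in $\mathbf P^N$.

The curves are *in general position* if each $C_i$ has been replaced by $g_iC_i$, with $(g_1,\dots,g_p)$ general in $PGL(3)^p$. They then meet transversally at nonsingular points, with no three concurrent.

**Theorem 3.** *There is a function $d_0(n)$ with the following property. Let $C_1,\dots,C_p$ be reduced curves in general position, and let $\mathcal X$ be a generic family. Then $W_S$ is honest, and (2) holds, in each of these cases:*

(a) *$d\ge p+n$, and all branches of the $C_i$ are nonsingular;*

(b) *$d\ge2p+3n$;*

(c) *$d\ge d_0(n)$ and $pn<c-2$.*

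*Conversely, if $d>n$, all the $n_i$ equal $n$, and $pn\ge c-2$, then (2) fails.*

Lemma D reduces the theorem to an interpolation problem. Lemma E shows that interpolation can fail only along a curve of low degree, and Lemma F limits how such a curve can meet the $C_i$.

For $b\in B$, put $Z(b)=\bigcup_iZ_o(b_i)$, and let $\nu(b)$ be the number of pairs $\{i,j\}$ with $P_i=P_j$. Then $\ell(Z(b))=po-\nu(b)$. The corank of $V\to E_b$ is at most
$$\rho(b)=\nu(b)+h^1(\mathcal I_{Z(b)}(d)).$$

**Lemma D.** *For a generic family, $W_S$ is honest provided that the following two conditions hold.*

(i) *On each irreducible closed set $B'\subset B$, the general value of $\rho$ is zero or is less than $\operatorname{codim}B'$.*

(ii) *$h^1(\mathcal I_{Z(b)}(d-1))=0$ on a dense open subset of $B$.*

*Proof.* Let $Y$ be a component of $W$, with image $B'$ in $B$. Then
$$N-s\le\dim Y\le N-s+\rho-\operatorname{codim}B'.$$
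By (i), $\rho=0$ and $B'$ is a component of $B$. So near a general point of $Y$, the scheme $W$ is a projective bundle over $B'$, of total dimension $N-s$.

By (ii) and Castelnuovo–Mumford regularity, $\mathcal I_{Z(b)}(d)$ is globally generated for general $b$. Since $Z(b)$ is then curvilinear, Bertini's theorem gives a nonsingular curve containing it. So Lemma B(c) applies. ∎

The next lemma is a form of a known result; compare [9]. We include the proof by Reider's method.

**Lemma E.** *Suppose that $h^1(\mathcal I_Z(d))\neq0$ and $\ell(Z)<(d+3)^2/4$. Then there is a curve $D$, of degree $K<(d+3)/2$, with*
$$\ell(Z\cap D)\ge K(d+3-K).$$
*Some irreducible component $D_1$ of $D$, of degree $k$, satisfies $\ell(Z\cap D_1)\ge k(d+3-K)$.*

*Proof.* Take a minimal $Z_0\subset Z$ with $h^1(\mathcal I_{Z_0}(d))\ne0$. Serre duality gives a nonsplit extension
$$0\to\mathcal O\to\mathcal E\to\mathcal I_{Z_0}(d+3)\to0.$$
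The sheaf $\mathcal E$ is locally free. Otherwise the extension would be pulled back from $\mathcal E^{**}$, which is an extension belonging to a smaller scheme, and this splits by minimality.

Since $c_1^2>4c_2$, Bogomolov's inequality shows that $\mathcal E$ is unstable. So the largest $M$ with $H^0(\mathcal E(-M))\neq0$ exceeds $(d+3)/2$. A nonzero section has finitely many zeros, whence
$$0\le c_2(\mathcal E(-M))=\ell(Z_0)-M(d+3-M).$$
Its image in $\mathcal I_{Z_0}(d+3-M)$ is nonzero and defines $D$. The last assertion holds because $\ell(Z\cap D)$ is subadditive in $D$. ∎

Given $b\in B$ and a curve $D$, let $\mu_i(D)$ be the largest $r\le o$ with $Z_r(b_i)\subset D$. Put $w_i=\mu_i$ if the branch $b_i$ is singular, and $w_i=\max(\mu_i-1,0)$ otherwise. Call a point $P_i\in D$ *ordinary* if it differs from the other $P_j$ and $D$ meets $C_i$ transversally there.

**Lemma F.** *Let the $C_i$ be in general position. For every $b\in B$ and every irreducible curve $D$ of degree $k\le d$, the following hold.*

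(a) *If $w_j>0$, then $\sum_{i\ne j}w_i\le k^2$.*

(b) *At most $k(k+3)/2$ of the points $P_i$ on $D$ are not ordinary.*

*Proof.* (a) Fix $k$, $j$ and the $\mu_i$. For each $i$, also specify either a singular branch $b_i$ or that $b_i$ is nonsingular. There are finitely many such choices. For each choice, the tuples $(g,b,D)$ realizing it form a variety $\Sigma$. By general position we need only consider those $\Sigma$ that dominate $PGL(3)^p$.

Fix general $g_i$ for $i\ne j$, and take a component $\Sigma'$ of the resulting fiber that dominates the $j$th factor. A fixed reduced curve is transverse to a general translate of $C_j$. Since $w_j>0$, the curve $D$ must therefore vary on $\Sigma'$. Differentiating its equation $F$ at a general point of $\Sigma'$ gives a form $\dot F$ of degree $k$ that is prime to $F$.

Let $i\neq j$ and $w_i>0$. Then $\dot F$ vanishes on $Z_{\mu_i-1}(b_i)$, and it vanishes on $Z_{\mu_i}(b_i)$ if $b_i$ is constant on $\Sigma'$. A singular branch is constant. So are two branches $b_i,b_{i'}$ with a common center ($i,i'\ne j$), and the union of their schemes has length $\mu_i+\mu_{i'}-1\ge w_i+w_{i'}$. Hence $\{F=\dot F=0\}$ has length at least $\sum_{i\neq j}w_i$, and Bézout's theorem proves (a).

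(b) For fixed $D$, each nonordinary point imposes a nontrivial closed condition on one $g_i$ or on a pair $g_i,g_j$. Distinct points involve disjoint sets of indices, so these conditions are independent. The curve $D$ depends on only $k(k+3)/2$ parameters. ∎

*Proof of Theorem 3, cases (a) and (b).* We verify the conditions of Lemma D.

For (ii), note that projective transformations degenerate a curvilinear scheme to any collinear scheme of the same length. By semicontinuity it suffices to treat schemes of length $o$ supported at general points of $p$ general lines $L_i$. The products of $\prod_{j\ne i}L_j$ with forms of degree $n$ surject onto the $i$th scheme and vanish on the others. These products have degree $p+n-1\le d-1$, which proves (ii).

For (i), it suffices to prove that $h^1(\mathcal I_Z(d))=0$ for every $Z=Z(b)$, because $\nu$ coincidences occur in codimension at least $2\nu$. Suppose that this fails. Since $\ell(Z)\le po<(d+3)^2/4$, Lemma E supplies $D$ and $K$. We have $K\le n$, since otherwise
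$$K(d+3-K)\ge o(d+3-o)>po.$$

For any curve $D'$,
$$\ell(Z\cap D')\le\sum_i\ell(Z_o(b_i)\cap D').\tag{7}$$
This needs checking only at a common center of two branches, where $Z$ has ideal $(xy,x^o,y^o)$. If $R$ is the local ring of $Z\cap D'$ there, then $yR$ is a quotient of $R/xR$, and (7) follows.

*Case (a).* Here $\ell(Z_o(b_i)\cap D)=\mu_i(D)$. Write $D=\sum D_j$, with $D_j$ irreducible of degree $k_j$ and repetitions allowed. Put $u=o-K\ge1$ and $z_+=\max(z,0)$. Since $\mu_i(D)\le\min\bigl(o,\sum_j\mu_i(D_j)\bigr)$, we have
$$\mu_i(D)\le K+\sum_j\min\bigl(u,\,(\mu_i(D_j)-k_j)_+\bigr).\tag{8}$$

Fix $j$, and consider the indices $i$ with $\mu_i(D_j)>k_j$. Each of them has $w_i\ge k_j$. By Lemma F(a) there are at most $k_j+1$ such indices. If there are exactly $k_j+1$, then omitting each in turn shows that all have $\mu_i(D_j)=k_j+1$.

So the $j$th term of (8), summed over $i$, is at most $\max(k_ju,\,k_j+1)\le k_j(u+1)$. Therefore
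$$\ell(Z\cap D)\le Kp+K(u+1)=K(p+n+2-K)<K(d+3-K),$$
a contradiction.

*Case (b).* Take the component $D_1$ given by Lemma E, and compute $\mu_i$ and $w_i$ for it. We claim that
$$\ell(Z_o(b_i)\cap D_1)\le1+2\sqrt{ow_i}.\tag{9}$$
This is immediate if $b_i$ is nonsingular, or if $\mu_i$ is $0$ or $o$.

Otherwise the local equation of $D_1$ has order $a_{\mu_i}$ on $b_i$. The length in (9) is the number of semigroup elements below $a_o$ that are not of the form $a_{\mu_i}+a_r$. It is thus unchanged if we replace the equation by a general element of the ideal $J_1$ of $Z_{\mu_i}(b_i)$. Hence it is at most the intersection number of general elements of $J_1$ and of the ideal $J_2$ of $Z_o(b_i)$.

By Teissier's inequality [16], this intersection number is at most $\sqrt{e(J_1)e(J_2)}$, where $e(\cdot)$ is the Hilbert–Samuel multiplicity. By Lech's inequality [15], each multiplicity is at most twice the colength. This proves (9).

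If all $w_i$ vanish, then $\ell(Z\cap D_1)\le p$. If some $w_j>0$, bound the $j$th term of (7) by $o$, and apply (9), Lemma F(a) and the Cauchy–Schwarz inequality to the others. In either case
$$\ell(Z\cap D_1)\le o+p-1+2k\sqrt{o(p-1)}\le(k+1)(p+n)\le2k(p+n).$$
Thus $d+3-K\le2(p+n)$. Since $K\le n$, this contradicts $d\ge2p+3n$.

*Case (c).* We write $O(1)$ for quantities bounded in terms of $n$ alone, and we take $d$ large. The hypothesis gives $p<2d+2$. We first prove the following statement.

(∗) *Let $Z'$ be a union of connected components of some $Z(b)$, and suppose that $h^1(\mathcal I_{Z'}(d'))\neq0$ for some $d'$ with $d-o\le d'\le d$. Then a line contains at least $d-O(1)$ points of $Z'$, or an irreducible conic contains at least $2d-O(1)$.*

Indeed, $\ell(Z')\le(2d+2)o$, so Lemma E applies and gives $K=O(1)$. Its component $D_1$ meets $Z'$ in length at least $kd-O(1)$. An ordinary point contributes 1 to this length, and any point contributes at most $2o$. By Lemma F(b), $D_1$ contains at least $kd-O(1)$ points of $Z'$. Since $p<2d+2$, we get $k\le2$, which proves (∗).

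For general $b$, no six of the $P_i$ lie on a conic. So (∗) gives condition (ii) of Lemma D.

For condition (i), let $b$ be general in $B'$ and put $Z=Z(b)$. As before, we may assume that $h^1(\mathcal I_Z(d))\neq0$. Apply (∗) to $Z$. If it yields a line $L$, let $Z'$ be the part of $Z$ off $L$, and apply (∗) again if $h^1(\mathcal I_{Z'}(d-o))\neq0$. There are two outcomes.

*First outcome: there is a line $L$, containing $P_i$ for $q\ge d-O(1)$ indices, and $h^1(\mathcal I_{Z'}(d-o))=0$.* Let $\nu'$ be the number of coincident pairs off $L$. Collinear tuples of branches depend on at most two parameters, so
$$\operatorname{codim}B'\ge q-2+2\nu'.\tag{10}$$

Let $Z:L^m$ denote the residual scheme, and put $\ell_m=\ell((Z:L^m)\cap L)$. We have $Z:L^o=Z'$, since the ideal of $Z_o(b_i)$ contains the $o$th power of the maximal ideal. The residual exact sequences therefore give
$$h^1(\mathcal I_Z(d))\le\sum_{m=0}^n\bigl(\ell_m-(d+1-m)\bigr)_+,\qquad\sum_{m=0}^n\ell_m=qo-(\nu-\nu').$$
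By Lemma F(b), $\nu-\nu'=O(1)$, and $\ell_m=q+O(1)$ for $0\le m\le n$.

If some $\ell_m<d+1-m$, then $q\le d+O(1)$, and so $\rho\le\nu'+O(1)$. Otherwise
$$\rho\le qo-c+\nu'<q-2+\nu',$$
because $qn\le pn<c-2$. In both cases (10) gives $\rho<\operatorname{codim}B'$.

*Second outcome: there is a reduced conic $Q$, each component of which, of degree $k$, contains at least $kd-O(1)$ points of $Z$.* Then $\operatorname{codim}B'\ge2d-O(1)$. Since $p<2d+2$, each component contains $kd+O(1)$ points, and only $O(1)$ points lie off $Q$. In particular $\nu=O(1)$.

Delete $O(1)$ connected components of $Z$, so that the remaining points are ordinary and nonsingular on $Q$, with at most $k(d-2o)$ on each component of degree $k$. Now take residuals with respect to $Q$, $o$ times in succession. Each trace on $Q$ gives a line bundle of nonnegative degree on every component, and such a bundle has no $H^1$. So the remaining scheme imposes independent conditions on $V$. Hence $\rho=O(1)<\operatorname{codim}B'$. This completes case (c).

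*The converse.* If $s=pn\ge c-2$, then some member of the family contains an $o$-fold line $L$. This member contains $Z_o(b_i)$ for every branch $b_i$ centered on $L$. It gives a point of $W_S$ that is not a simultaneous contact, and Lemma B(b) shows that (2) fails. ∎

## 5. Sharpness, examples, and further remarks

**(a) The bound $d\ge s$.** Fix any orders $o_i$, and any $d<s$ with $s\le N$. Choose a line $L$ and distinct points $P_i$ on it. Choose $C_i$ of large degree, having contact of order $o_i$ with $L$ at $P_i$ and otherwise general. These curves are nonsingular and transverse.

The curves of degree $d$ containing $L$ have codimension $d+1$, and a general one has a simultaneous contact with the $C_i$. So if $d\le s-2$, a generic family has infinitely many simultaneous contacts.

If $d=s-1$, give $C_1$ instead a node at $P_1$, one branch of which has contact of order $o_1$ with $L$. Some member of the family contains $L$. For $p\ge2$, this member yields a point of $W_S$ that is not a contact, so (2) fails by Lemma B(b).

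For $p=1$, take the family to be a generic linear system. Its Wronskian on $\tilde C_1$ has $T_{n_1}(C_1)$ zeros, counted with multiplicity, and one of them lies over the node. Each zero carries at most one contact, unless it carries infinitely many. So (2) fails here too.

**(b) The bounds in general position.** Let $L_1,\dots,L_p$ be general lines, with $p\ge2$. Let all orders equal $o=n+1$, and suppose that $\max(p,o)\le d\le p+n$.

For a general line $M$, let $Z$ be the complete intersection $M^o=L_1\cdots L_p=0$. The Koszul complex gives $h^1(\mathcal I_Z(d))=\binom{p+n-d}2$, and a general curve of degree $d$ containing $Z$ is nonsingular. As $M$ varies, these curves sweep out a locus of dimension
$$N-s+\binom{p+n-d}{2}-(p-2).$$
So there are infinitely many simultaneous contacts whenever $\binom{p+n-d}2>p-2$.

For $n$ large, the bound in Theorem 3(a) therefore cannot be lowered by more than about $\sqrt{2p}$. The case $p=4$, $d=n+1\ge5$ shows that it cannot be replaced by $p+n-3$. The same case shows that some hypothesis $d\ge d_0(n)$ is needed in Theorem 3(c).

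**(c) Two cusps.** The quartic $y^3z=x^4$ has class 4. Its cusp has semigroup $0,3,4,6,\dots$ and multiplicity sequence $3,1,1,\dots$. For $d\ge3$, a generic three-parameter family has $\delta(16d-19)$ contacts of order 4 with this curve, whereas the proto-contact number is $\delta(16d-18)$.

The profound cusp $y^3=x^5$ has multiplicity sequence $3,2,1,1,\dots$. It causes no error in order 4, but it does in every higher order. In general, (4) shows that the branches causing no error in any order are exactly those of multiplicity at most 2.

**(d) A negative characteristic number.** For $p=1$ and $d\ge n$, Theorem 2 and (6) show that the lift of a generic $n$-parameter family has class
$$\delta\Bigl((n+1)(d-n)h+\binom{n+1}2\check h+\sum_{j=2}^n\binom{n-j+2}2i_j\Bigr)$$
in $F(n)$. The characteristic number $\pi_n$ of [5] is the product of this class with $h^2i_2\cdots i_n$. For $n=4$, the latter pairs with $h,\check h,i_2,i_3,i_4$ as $0,1,-3,5,-8$ [5, §2]. Hence
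$$\pi_4=\delta(10-18+15-8)=-\delta .$$
So $\pi_4$ does not count curves, and the intersection defining it cannot be made proper. Colley and Kennedy suspected this in [5, §5].

**(e) What remains open.** Theorems 1 and 2 determine when the two formulas hold throughout the range $d\ge s$, but we give no corrected formula for curves that are not transverse. For curves in general position, we have found the exact bound on $d$ only when the orders are equal and $d\ge d_0(n)$. In the other cases a gap remains between Theorem 3 and the examples in (b).
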